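\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Uq}{\mathcal{U}}
\newcommand{\Uh}{\widehat{\mathcal{U}^{H}}}
\newcommand{\Ub}{\mathcal{H}}
\newcommand{\Hol}{\mathscr{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Rc}{\check{\mathcal{R}}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\mean}{\mathsf{m}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{Def}[theo]{Definition}
\newtheorem{The}[theo]{Theorem}
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{Pro}[theo]{Proposition}
\newtheorem{HQ}[theo]{Corollary}
\newtheorem{rmq}[theo]{Remark}

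\begin{document}
\title[The Hennings type invariant as a mean value]{The Hennings type invariant of unrolled quantum $\mathfrak{sl}(2|1)$ as the mean of a top coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ha proved that, at a root of unity of odd order, the unrolled superalgebra $\Uq_\xi^H\mathfrak{sl}(2|1)$ has a ribbon completion, and that this completion yields a Hennings type invariant of $3$-manifolds with a cohomology class. We give a short proof of both statements. It rests on four identities for the coefficient of the longest Poincar\'e-Birkhoff-Witt monomial, regarded as a function of the Cartan variables. The invariant is the mean of such a function over a lattice, and a handle slide is a change of variables. No representation theory is used.
\end{abstract}

\maketitle

\section{Introduction}
An unrolled quantum group \cite{CGP} contains logarithms $h_i$ of its Cartan generators $k_i$. For $\mathfrak{sl}(2|1)$ at a root of unity $\xi$ of odd order, Ha \cite{Ha} completed the unrolled superalgebra by allowing all entire functions of $h_1,h_2$, and showed that the completion $\Uh$ is a topological ribbon superalgebra. From its universal link invariant he obtained his main theorem: there is an invariant $\JJ(M,\omega)$, in the manner of Hennings \cite{Hen}, of closed oriented $3$-manifolds $M$ with a class $\omega\in H^1(M,G)$, where $G=(\C/\Z)^2$.

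The proof in \cite{Ha} has several separate parts. The ribbon identity $S(\theta)=\theta$ is lifted from the category of weight modules of \cite{Ha16}, using typical modules and the injectivity of a Harish-Chandra homomorphism. The small quantum group is shown to be unimodular through the self-duality of a projective cover, and Virelizier's theory of Hopf $G$-coalgebras \cite{Vir} then provides a trace. A discrete Fourier transform, which is shown to respect the product, the coproduct and the antipode, carries the link invariant to the domain of this trace. Last, the transformed twist and its inverse are expanded in a Poincar\'e-Birkhoff-Witt (PBW) basis to evaluate their integrals. The closest later work is that of Geer, Ha and Patureau-Mirand \cite{GHP}, who treat general unrolled Hopf algebras. They keep the Fourier transform and the graded integral, and they take the ribbon identity, unimodularity and the non-degeneracy of the twist as axioms, to be checked in each example. Related constructions from graded ribbon Hopf algebras, with $\mathfrak{sl}(2)$ as the example, are in \cite{GHP2,DMW}.

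We replace all these parts by one proposition. For $x\in\Uh$ let $T(x)$ be the coefficient of the longest PBW monomial in $x$, kept as a function of $h=(h_1,h_2)$. Since shorter terms can be discarded, it takes a few lines to find how $T$ behaves under the product, the coproduct and the antipode, and to see that $T(\theta^{\pm1})$ is a Gaussian. The ribbon identity follows because a Gaussian is an even function. Applying $T$ to every component of a link diagram gives a function $P_D$, and $\JJ(M,\omega)$ is the mean of $P_D$ over a lattice determined by $\omega$. A handle slide changes $P_D$ by a unimodular substitution, which preserves the mean. Integrals and the Fourier transform appear only in order to identify our number with that of \cite{Ha}.

The completion, and the Gaussian form and periodicity of the link invariant, are ideas of \cite{Ha}; we reprove what we need. It is classical that the integral of a small quantum group picks out a longest monomial, and \cite{Ha} uses such a formula for the normalization. The link between integrals and the ribbon identity goes back to \cite{Dri,KR}, and the link between integrals and handle slides to \cite{Hen}. Our contribution is to run the whole argument on the function-valued coefficient. We assume the PBW theorem, the formal theory of quasitriangular Hopf algebras (Drinfeld element, bosonization, universal link invariant) and Kirby's theorem. The identification with \cite{Ha} also uses the uniqueness of integrals.

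Section \ref{s:alg} studies $T$ and proves the ribbon property (Theorem \ref{t:ribbon}). Section \ref{s:link} introduces $P_D$, and Section \ref{s:mfd} proves the invariance of $\JJ(M,\omega)$ (Theorem \ref{t:main}). The formula for the $R$-matrix is an input which \cite{Ha} quotes from earlier work; for completeness we check it in Appendix \ref{a:R}.

\section{Ribbon structure of the superalgebra $\Uh$}\label{s:alg}
We first recall $\Uh$ and its $R$-matrix, and then study the top coefficient.

\subsection{The superalgebra and its completion}
Fix an odd integer $\ell\geq3$. Put $\xi^x=\exp(2\pi\sqrt{-1}\,x/\ell)$, $c=\xi-\xi^{-1}$ and $(a_{ij})=\left(\begin{smallmatrix}2&-1\\-1&0\end{smallmatrix}\right)$. Brackets are supercommutators, and tensor products of superalgebras follow the sign rule.

\begin{Def}[\cite{Ha16,Ha}]
The Hopf superalgebra $\Uq^H$ has commuting even generators $h_i,k_i^{\pm1}$ $(i=1,2)$, even generators $e_1,f_1$ and odd generators $e_2,f_2$, subject to
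\begin{gather*}
[h_i,e_j]=a_{ij}e_j,\qquad [h_i,f_j]=-a_{ij}f_j,\qquad [e_i,f_j]=\delta_{ij}(k_i-k_i^{-1})/c,\\
k_ie_j=\xi^{a_{ij}}e_jk_i,\qquad k_if_j=\xi^{-a_{ij}}f_jk_i,\\
x_1^\ell=x_2^2=x_1^2x_2-(\xi+\xi^{-1})x_1x_2x_1+x_2x_1^2=0\qquad(x=e,f).
\end{gather*}
The $h_i$ are primitive, the $k_i$ are grouplike, and
\begin{align*}
\Delta(e_i)&=e_i\otimes1+k_i^{-1}\otimes e_i,& S(e_i)&=-k_ie_i,\\
\Delta(f_i)&=f_i\otimes k_i+1\otimes f_i,& S(f_i)&=-f_ik_i^{-1}.
\end{align*}
The subalgebra generated by the $e_i,f_i,k_i^{\pm1}$ is denoted by $\Uq$.
\end{Def}

Let $e_3=e_1e_2-\xi^{-1}e_2e_1$ and $f_3=f_2f_1-\xi f_1f_2$. The cubic relation and its two products with $x_2$ give
\begin{equation}\label{e:rel}
x_1x_3=\xi x_3x_1,\quad x_2x_3=-\xi x_3x_2,\quad x_3^2=0,\quad [x_1,x_2x_1x_2]=0
\end{equation}
for $x=e,f$. Note that $x_3x_2$ is a nonzero multiple of $x_2x_1x_2$. By the PBW theorem (\cite[\S3.1]{Ha16}, up to the order of the factors), $\Uq^H$ is a free right module over $\C[h_1,h_2,k_1^{\pm1},k_2^{\pm1}]$ with basis
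$$\BB=\{e_1^pe_3^\rho e_2^\delta f_1^{p'}f_3^{\rho'}f_2^{\delta'}:\ 0\leq p,p'<\ell,\ \ \rho,\delta,\rho',\delta'\in\{0,1\}\}.$$

An element $x$ has \emph{weight} $|x|\in\Z^2$ if $[h_i,x]=|x|_ix$ for $i=1,2$. The inverse of $(a_{ij})$ defines the integral form
$$\langle\mu,\nu\rangle=-\mu_1\nu_2-\mu_2\nu_1-2\mu_2\nu_2,$$
for which $\langle|e_i|,h\rangle=h_i$ $(i=1,2)$.

Let $\Hol_n$ be the algebra of entire functions of $h_{[1]},\dots,h_{[n]}\in\C^2$, with the topology of uniform convergence on compact sets, and let $\Hol=\Hol_1$. Setting $k_i=\xi^{h_i}$ embeds $\Uq^H$ densely in
$$\Uh=\bigoplus_{w\in\BB}w\,\Hol .$$
The $n$-th completed tensor power of $\Uh$ is the free right $\Hol_n$-module on $\BB^{\otimes n}$ \cite[Theorem 51.6]{Tre}. For $w,w'\in\BB$ and functions $\psi,\psi'$ of $h$, the structure maps are
\begin{align*}
(w\psi)(w'\psi')&=ww'\,\psi(h+|w'|)\psi'(h),& \varepsilon(w\psi)&=\varepsilon(w)\psi(0),\\
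\Delta(w\psi)&=\Delta(w)\,\psi(h_{[1]}+h_{[2]}),& S(w\psi)&=\psi(-h)S(w).
\end{align*}
They are continuous, because $\BB$ is finite and products and affine substitutions of entire functions are continuous. By density, $\Uh$ is a Hopf superalgebra for the completed tensor product $\hot$. Any identity obtained from the axioms by composing structure maps remains valid for $\hot$, and we use such identities freely. Sums of simple tensors are understood as convergent series.

Let $q=\xi^{-2}$, $(n)_q=1+q+\dots+q^{n-1}$ and $\exp_q(y)=\sum_{n=0}^{\ell-1}y^n/(n)_q!$. Set $\RR=\Rc\KK$, where $\KK=\xi^{\langle h_{[1]},h_{[2]}\rangle}$ and
$$\Rc=\exp_q(c\,e_1\otimes f_1)\,(1-c\,e_3\otimes f_3)\,(1-c\,e_2\otimes f_2).$$
Each factor of $\Rc$ is unipotent, so $\Rc$ is invertible in $\Uq\otimes\Uq$.

\begin{Pro}[\cite{KT,Yam,Ha16}]\label{p:R}
The element $\RR$ is a universal $R$-matrix:
$$\RR\Delta(x)=\Delta^{op}(x)\RR,\quad(\Delta\otimes\Id)\RR=\RR_{13}\RR_{23},\quad(\Id\otimes\Delta)\RR=\RR_{13}\RR_{12}.$$
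\end{Pro}
\begin{proof}
A direct check is given in Appendix \ref{a:R}.
\end{proof}
\begin{rmq}
In the arXiv versions of \cite{Ha16,Ha} the factorials are printed in base $\xi$, and $\Delta$ and $\Delta^{op}$ are exchanged in the first identity. We have corrected these misprints.
\end{rmq}

Write $\RR=\sum r\otimes r'$ and $u=\sum(-1)^{\deg r}S(r')r$. Drinfeld's identities (\cite{Dri}, \cite[Chapter VIII]{Kas}) state that
\begin{gather*}
S^2(x)=uxu^{-1},\qquad u^{-1}=\sum(-1)^{\deg r}r'S^2(r),\qquad\varepsilon(u)=1,\\
\Delta(u)=(\RR_{21}\RR)^{-1}(u\otimes u),\qquad(S\otimes S)\RR=\RR.
\end{gather*}
The grouplike element $g=k_1^{-\ell}k_2^{-2}$, called $\phi_0$ in \cite{Ha}, also satisfies $S^2(x)=gxg^{-1}$, as one sees on the generators. Hence $\theta=gu^{-1}$ is even and central, and
\begin{equation}\label{e:theta}
\theta=\sum(-1)^{\deg r}r'gr,\qquad\varepsilon(\theta)=1,\qquad\Delta(\theta)=\RR_{21}\RR\,(\theta\otimes\theta).
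\end{equation}

\subsection{The top coefficient}
The \emph{length} of $w\in\BB$ is its number of letters, $e_3$ and $f_3$ counting for two. Lengths add in $\BB^{\otimes n}$. The length of a general element is the greatest length of a basis element occurring in it. By the defining relations, length is subadditive under products and is not increased by $\Delta$ or $S$, and the $e_i$ supercommute with the $f_j$ up to shorter terms.

Put $N=\ell+2$ and
$$E=e_1^{\ell-1}e_2e_1e_2,\qquad F=f_1^{\ell-1}f_2f_1f_2 .$$
These elements are even, and by \eqref{e:rel} each equals the same word read backwards. The basis $\BB$ has a unique longest element. It has length $2N$ and is a nonzero multiple of $EF$. We write $x\equiv y$ if $x-y$ has length less than $2N$; for instance $FE\equiv EF$. Likewise
$$\Rc=C\,E\otimes F+\text{shorter terms},\qquad C\in\C\setminus\{0\}.$$

\begin{Def}
The top coefficient is the right $\Hol$-linear map $T:\Uh\to\Hol$ which vanishes on elements of length less than $2N$ and satisfies $T(EF)=\ell/C$.
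\end{Def}
The map $T$ is continuous. It vanishes on odd elements and on elements of nonzero weight.

\begin{Pro}\label{p:T}
Let $x,a\in\Uh$, with $a$ homogeneous for weight and parity. Then
\begin{enumerate}
\item[(i)] $T(xa)(h)=(-1)^{\deg a}\,T(ax)(h+|a|)$,
\item[(ii)] $(T\otimes\Id)\Delta(x)=(1\otimes g^{-1})\,\Delta(T(x))$,
\item[(iii)] $T(S(x))(h)=T(x)(-h)$,
\item[(iv)] $T(\theta^{\pm1})=\ell\,\xi^{\pm\langle h,h\rangle}$.
\end{enumerate}
\end{Pro}
\begin{proof}
(i) The formula holds for $a\in\Hol$, since elements of weight zero commute with $\Hol$. If it holds for $a$ and $a'$, it holds for $aa'$. So we may take $a=e_i$ with $i\in\{1,2\}$; the case $a=f_i$ is the same, because $f_1,f_2$ satisfy the same relations as $e_1,e_2$. As $\psi(h)a=a\psi(h+|a|)$, we may also take $x\in\BB$. Both sides then vanish, for reasons of length or weight, unless $x$ is a multiple of $yF$ with $y=e_1^{\ell-2}e_3e_2$ if $i=1$, and $y=e_1^{\ell-1}e_3$ if $i=2$. By \eqref{e:rel},
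$$e_1\cdot e_1^{\ell-2}e_3e_2=e_1^{\ell-2}e_3e_2\cdot e_1,\qquad
e_2\cdot e_1^{\ell-1}e_3=-\xi^{\ell}e_3e_2e_1^{\ell-1}=-e_1^{\ell-1}e_3\cdot e_2 .$$
Thus $yFe_i\equiv ye_iF=(-1)^{\deg e_i}e_iyF$. This is a constant multiple of $EF$, so the shift of $h$ has no effect.

(ii) Expand $\Delta(w)$, $w\in\BB$, letter by letter. The first tensor factor has length $2N$ only if $w$ is the longest element and all its letters go to that factor. For $EF$ this term is $EF\otimes k_1^\ell k_2^2=EF\otimes g^{-1}$. Now multiply on the right by $\Delta(\psi)$, $\psi\in\Hol$.

(iii) We have
\begin{equation}\label{e:SF}
S(F)=Fg,\qquad S(E)=g^{-1}E .
\end{equation}
Indeed, $S$ reverses the word $F$. The $N$ signs from the $S(f_i)$ cancel the sign from exchanging the two odd letters. Moving the $k_i^{-1}$ to the right gives a factor $\xi^{a_{ij}}$ for each pair of letters, in total $\xi^{\ell(\ell-1)-2\ell}=1$. For $E$ one moves the $k_i$ to the left in the same way. Hence $S(EF\psi)=\psi(-h)FE\equiv EF\psi(-h)$, while $S$ keeps shorter elements shorter.

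(iv) Let $\gamma=|E|$, so that $g=\xi^{-\langle\gamma,h\rangle}$. Since $\langle\gamma,\gamma\rangle=2\ell^2-4\ell$, the element $g$ commutes with $E$. Only the term $C\,E\otimes F$ of $\Rc$ can contribute in length $2N$. With $\KK=\sum\KK'\otimes\KK''$, equations \eqref{e:theta} and \eqref{e:SF} give
\begin{align*}
\theta&\equiv C\sum F\KK''gE\KK'=C\,FE\,g\,\xi^{\langle h,h+\gamma\rangle}=C\,FE\,\xi^{\langle h,h\rangle},\\
\theta^{-1}=ug^{-1}&\equiv C\sum S(\KK'')\,FgE\,\KK'g^{-1}=C\,FE\,\xi^{-\langle h,h\rangle}.\qedhere
\end{align*}
\end{proof}

\begin{The}\label{t:ribbon}
The completion $\Uh$, with $R$-matrix $\RR$ and twist $\theta$, is a topological ribbon superalgebra.
\end{The}
\begin{proof}
In view of \eqref{e:theta}, it remains to show that $z=\theta^{-1}S(\theta)$ equals $1$. Applying $S\otimes S$ and the flip to the formula for $\Delta(\theta)$ gives $\Delta(S(\theta))=\RR_{21}\RR\,(S(\theta)\otimes S(\theta))$. Hence $\Delta(z)=z\otimes z$. If $z$ has length $d$, then $z\otimes z$ has length $2d$ and $\Delta(z)$ has length at most $d$. So $d=0$, that is, $z\in\Hol$. By (iii) and (iv),
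$$T(\theta)\,z=T(S(\theta))=T(\theta),$$
and $T(\theta)$ vanishes nowhere.
\end{proof}

\subsection{Bosonization}
The bosonization $\Ub=\Uh\oplus\Uh\sigma$ is obtained by adjoining a grouplike element $\sigma$ with $\sigma^2=1$ and $\sigma x=(-1)^{\deg x}x\sigma$. For homogeneous $x\in\Uh$ with $\Delta(x)=\sum x'\otimes x''$ one sets
\begin{gather*}
\Delta^\sigma(x)=\sum x'\sigma^{\deg x''}\otimes x'',\qquad S^\sigma(x)=\sigma^{\deg x}S(x),\\
\RR^\sigma=\tfrac12(1\otimes1+\sigma\otimes1+1\otimes\sigma-\sigma\otimes\sigma)\sum r\sigma^{\deg r'}\otimes r'.
\end{gather*}
This general construction \cite{Maj} turns a ribbon superalgebra into an ordinary ribbon Hopf algebra, with the same twist $\theta$ and with pivot $\kappa=\sigma g$. From here to the end of Section \ref{s:mfd}, $\Delta$ and $S$ stand for $\Delta^\sigma$ and $S^\sigma$. Put $\Uq^\sigma=\Uq\oplus\Uq\sigma$, and define a right $\Hol$-linear map
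$$t:\Ub\to\Hol,\qquad t(x+y\sigma)=T(y)\quad(x,y\in\Uh).$$
It sends $\Uq^\sigma$ to Laurent polynomials in $k_1,k_2$.

\begin{HQ}
For $x,a\in\Ub$, with $a$ of weight $|a|$, we have
\begin{align}
t(xa)(h)&=t(ax)(h+|a|),\label{e:t1}\\
(t\otimes\Id)\Delta(x)&=(1\otimes\kappa^{-1})\,\Delta(t(x)),\label{e:t2}\\
t(S(x))(h)&=t(x)(-h),\label{e:t3}\\
t(\theta^{\pm1}\sigma)&=\ell\,\xi^{\pm\langle h,h\rangle}.\label{e:t4}
\end{align}
\end{HQ}
\begin{proof}
For $a\in\Uh$, moving $a$ past $\sigma$ cancels the sign in (i). The case $a=\sigma$ holds because $T$ kills odd elements, and for the same reason (iii) gives \eqref{e:t3}. The only term which contributes to (ii) has an even second factor, so the bosonization leaves it unchanged; multiplying it by $\sigma\otimes\sigma$ gives \eqref{e:t2}. Finally \eqref{e:t4} is (iv).
\end{proof}

\section{Top coefficient of the universal invariant of links}\label{s:link}
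In this section we attach an entire function to each link diagram.

\subsection{Universal invariant of based diagrams}
Let $D$ be a diagram of a framed oriented link $L=L_1\cup\dots\cup L_n$, with the blackboard framing and in generic position for the height. Choose on each component a base point which is neither a crossing nor an extremum. We place elements of $\Ub$, called beads, on $D$ as follows.
\begin{itemize}
\item A crossing carries $\RR^\sigma$ if its overstrand joins the bottom left to the top right, and $(\RR^\sigma)^{-1}$ otherwise. The first tensor factor lies on the overstrand and the second on the understrand. The antipode is applied to a factor which lies on an upward strand.
\item A maximum traversed from right to left carries $\kappa$. A minimum traversed from right to left carries $\kappa^{-1}$.
\end{itemize}
Follow $L_j$ from its base point and write the beads from left to right in the $j$-th tensor factor. This gives $\JJ_D\in\Ub^{\hot n}$. Its class modulo commutators is the universal invariant $\JJ_L$ of \cite{Ha}.

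The next lemma holds for every ribbon Hopf algebra; see \cite{Hen}, \cite[Chapter 4]{Oht} and \cite[\S7]{Hab}.

\begin{Lem}\label{l:univ}
\begin{enumerate}
\item[(a)] The local moves which generate isotopy of framed links preserve $\JJ_D$ when they are made away from the base points. A curl of sign $\pm$ contributes $\theta^{\pm1}$.
\item[(b)] If the base point of $L_j$ lies on a downward arc, reversing $L_j$ applies $S$ to the $j$-th factor of $\JJ_D$.
\item[(c)] Under the same assumption, replacing $L_j$ by two parallel copies applies $\Delta$ to the $j$-th factor. The first new factor belongs to the copy which is on the left at the base point.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (a) is the standard construction \cite[Theorem 4.5]{Oht}. Each move is an identity deduced from the ribbon axioms, so it holds for $\hot$.

For (b), cut $L_j$ at its base point and its extrema. The claim is clear on the downward arcs. An upward arc together with its two extrema contributes $\kappa^{-\delta}p\kappa^{\delta'}$, where $\delta,\delta'\in\{0,1\}$ and $p$ is the product of its crossing beads. After reversal it contributes $\kappa^{1-\delta'}S^{-1}(p)\kappa^{\delta-1}=S(\kappa^{-\delta}p\kappa^{\delta'})$.

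Part (c) holds bead by bead, by the two coproduct formulas for the $R$-matrix, $\Delta(\kappa)=\kappa\otimes\kappa$ and $\Delta S=(S\otimes S)\Delta^{op}$.
\end{proof}

\subsection{The function of a diagram}
Let $(\lk_{ij})$ be the linking matrix of $L$, and set
$$P_D=t^{\otimes n}(\JJ_D)\in\Hol_n,\qquad Q_L=\sum_{i,j}\lk_{ij}\langle h_{[i]},h_{[j]}\rangle .$$
The element $(\RR^\sigma)^{\pm1}$ is a finite sum of terms, each a product of $\KK^{\pm1}$ and a tensor $x\otimes y$ of weight vectors of $\Uq^\sigma$. A \emph{state} $s$ is a choice of one term at each crossing. Accordingly we have finite sums $\JJ_D=\sum_s\JJ_{D,s}$ and $P_D=\sum_sP_{D,s}$. The first part of the next lemma is Ha's observation, made state by state.

\begin{Lem}\label{l:state}
Each $\JJ_{D,s}$ lies in $(\Uq^\sigma)^{\otimes n}\,\xi^{Q_L}$. Moving a base point replaces each $P_{D,s}$ by its translate by some vector of $\Z^{2n}$.
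\end{Lem}
\begin{proof}
Consider a crossing of sign $\epsilon$ between $L_i$ and $L_j$, where possibly $i=j$. Since $S(h)=-h$, its Cartan part is $\KK^\epsilon$. Move the two factors of $\KK^\epsilon$ to the right ends of their words. They become $\xi^{\epsilon\langle h_{[i]}+\nu,\,h_{[j]}+\nu'\rangle}$ with $\nu,\nu'\in\Z^2$, which is $\xi^{\epsilon\langle h_{[i]},h_{[j]}\rangle}$ times a Laurent monomial in the $k$'s. The exponents $\epsilon\langle h_{[i]},h_{[j]}\rangle$ of all the crossings add up to $Q_L$.

When a base point passes a bead $a$, the word of its component changes from $ax$ to $xa$. The weight of $a$ depends only on $s$, so \eqref{e:t1} gives the second part.
\end{proof}

\section{The invariant of $3$-manifolds}\label{s:mfd}
We now show that the number defined in \cite{Ha} is a mean value of $P_D$, and that this mean value is a topological invariant.

\subsection{Mean values}
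Let $G=(\C/\Z)^2$. An element $\alpha\in G^n$ is a coset $\Lat_\alpha$ of $\Z^{2n}$ in $\C^{2n}$. A function $P\in\Hol_n$ is \emph{periodic on $\Lat_\alpha$} if its restriction to $\Lat_\alpha$ is invariant under $\ell\Z^{2n}$. Its mean is then
$$\mean_\alpha(P)=\ell^{-2n}\sum_{h\in\Lat_\alpha/\ell\Z^{2n}}P(h).$$
Let $\Phi(h)=Ah+\nu$ with $A\in GL_{2n}(\Z)$ and $\nu\in\Z^{2n}$. If $\Phi(\Lat_{\alpha'})=\Lat_\alpha$, then reindexing the sum gives
\begin{equation}\label{e:change}
\mean_{\alpha'}(P\circ\Phi)=\mean_\alpha(P).
\end{equation}
We need only one Gauss sum. For every $p\in\Z$, equation \eqref{e:t4} gives
\begin{equation}\label{e:gauss}
\mean_0\bigl(t(\theta^{\pm1}\sigma g^p)\bigr)=\frac1\ell\sum_{h_1,h_2\in\Z/\ell\Z}\xi^{\mp2h_2(h_1+h_2)-2ph_2}=1,
\end{equation}
because $\ell$ is odd, so that the sum over $h_1$ vanishes unless $h_2=0$.

Let $M$ be obtained by surgery on $L$, let $\omega\in H^1(M,G)$, and let $\alpha_j\in G$ be the value of $\omega$ on the meridian of $L_j$. Since $\omega$ vanishes on the framed longitudes, $\sum_j\lk_{ij}h_{[j]}\in\Z^2$ for all $i$ and all $h\in\Lat_\alpha$. Therefore, for $\nu\in\Z^{2n}$,
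$$Q_L(h+\ell\nu)-Q_L(h)=2\ell\sum_i\Bigl\langle\nu_{[i]},\sum_j\lk_{ij}h_{[j]}\Bigr\rangle+\ell^2Q_L(\nu)\in\ell\Z .$$
By Lemma \ref{l:state}, all the PBW coefficients of each $\JJ_{D,s}$ are periodic on $\Lat_\alpha$. In particular, so is each $P_{D,s}$.

\subsection{Comparison with the $G$-integral}
We recall the definitions of \cite{Ha}. For $\beta\in G$, let $\Uq_\beta$ be the quotient of $\Uq^\sigma$ by the relations $k_i^\ell=\xi^{\ell\beta_i}$. The coproduct induces maps $\Delta_{\beta,\beta'}:\Uq_{\beta+\beta'}\to\Uq_\beta\otimes\Uq_{\beta'}$. A \emph{right $G$-integral} is a family of linear forms $\lambda_\beta$ on $\Uq_\beta$ such that
\begin{equation}\label{e:int}
(\lambda_\beta\otimes\Id)\Delta_{\beta,\beta'}(x)=\lambda_{\beta+\beta'}(x)\,1 .
\end{equation}
For $\alpha\in G^n$, the \emph{discrete Fourier transform} $\FF_\alpha$ is defined on the elements of $\Ub^{\hot n}$ whose PBW coefficients are periodic on $\Lat_\alpha$. It replaces each coefficient by a Laurent polynomial in the $k$'s with the same values on $\Lat_\alpha$, and takes the class in $\Uq_{\alpha_1}\otimes\dots\otimes\Uq_{\alpha_n}$. The twist of $\Uq_0$ and its inverse are $\theta_0^{\pm1}=\FF_0(\theta^{\pm1})$.

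\begin{Pro}\label{p:int}
There is a unique right $G$-integral with $\lambda_0(\theta_0)=\lambda_0(\theta_0^{-1})=1$. The associated forms $\tr^\beta(x)=\lambda_\beta(\kappa x)$ are given by $\tr^\beta=\mean_\beta\circ t$.
\end{Pro}
\begin{proof}
For $x\in\Uq^\sigma$ put $\psi=t(\kappa^{-1}x)$ and $\lambda_\beta(x)=\mean_\beta(\psi)$. This form descends to $\Uq_\beta$, since $k_i^\ell-\xi^{\ell\beta_i}$ is central and vanishes on $\Lat_\beta$. By \eqref{e:t2},
$$(\lambda_\beta\otimes\Id)\Delta(x)=(\mean_\beta\otimes\Id)\Delta(\psi).$$
So \eqref{e:int} reduces to the equality $\mean_\beta(k)\,k=\mean_{\beta+\beta'}(k)\,1$ in $\Uq_{\beta'}$, for $k=k_1^{s_1}k_2^{s_2}$. This is clear when $\ell$ divides $s_1$ and $s_2$, and otherwise both sides are zero. The normalization is \eqref{e:gauss} with $p=-1$.

For uniqueness, the right integrals of the finite-dimensional Hopf algebra $\Uq_0$ form a line \cite{LS}, and \eqref{e:int} with $\beta=0$ shows that $\lambda_0$ determines the whole family.
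\end{proof}

\subsection{Invariance}
We use Kirby's theorem in the following form (\cite{Kir}, \cite[\S5.3]{GS}). Every orientation preserving diffeomorphism between manifolds obtained by surgery on framed links in $S^3$ is isotopic to one induced by a sequence of isotopies, handle slides, and additions or deletions of a split unknot with framing $\pm1$.

\begin{The}\label{t:main}
Let $M$ be a closed connected oriented $3$-manifold and let $\omega\in H^1(M,G)$. Let $D$ be a based diagram of an oriented surgery link for $M$, and let $\alpha\in G^n$ list the values of $\omega$ on the meridians. Then
$$\JJ(M,\omega)=(\tr^{\alpha_1}\otimes\dots\otimes\tr^{\alpha_n})\bigl(\FF_\alpha(\JJ_D)\bigr)$$
is equal to $\mean_\alpha(P_D)$, and it is a topological invariant of the pair $(M,\omega)$.
\end{The}
\begin{proof}
The equality follows from Proposition \ref{p:int}, because $\FF_\alpha$ does not change the values of the coefficients on $\Lat_\alpha$. We show that $\mean_\alpha(P_D)$ is independent of the choices. The numbering of the components plainly does not matter.

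\emph{Base points and isotopy.} Moving a base point translates each of the periodic functions $P_{D,s}$ by an integer vector (Lemma \ref{l:state}), so it preserves the mean by \eqref{e:change}. We can thus keep the base points away from any local move, and Lemma \ref{l:univ}(a) gives invariance under isotopy.

\emph{Orientation.} Put the base point of $L_j$ on a downward arc. Reversing $L_j$ changes $\alpha_j$ to $-\alpha_j$. By Lemma \ref{l:univ}(b) and \eqref{e:t3}, it substitutes $-h_{[j]}$ for $h_{[j]}$ in $P_D$. Again \eqref{e:change} applies.

\emph{Adding an unknot.} The class $\omega$ vanishes on the meridian of a split unknot with framing $\pm1$. Drawn as a counterclockwise circle with one curl, this unknot contributes the tensor factor $\theta^{\pm1}\kappa$. So the mean is multiplied by the number \eqref{e:gauss} with $p=1$, which is $1$.

\emph{Handle slide.} Let $L_2$ slide over $L_1$. Shrinking the band by an isotopy and choosing the orientations, we may assume that the band is short and flat, and that it joins a downward arc of $L_1$ to an upward arc of $L_2$ just to its right. Put the base points on these arcs and write $\JJ_D=\sum x\otimes y\otimes z$, where $z$ accounts for the other components. The new diagram $D'$ is obtained by doubling $L_1$ and joining the right copy to $L_2$. Base points are marked by crosses:
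$$
\begin{tikzpicture}[>=stealth,thick]
\draw[->] (0,1)--(0,-1) node[below]{$x$};
\draw[->] (1,-1)--(1,1) node[above]{$y$};
\node at (0,0){$\times$};
\node at (1,0){$\times$};
\node at (2.5,0){$\longrightarrow$};
\draw[->] (4,1)--(4,-1) node[below]{$x_{(1)}$};
\draw[->] (5,1)--(5,.8) arc(180:360:.5)--(6,1) node[above]{$y$};
\draw[->] (6,-1)--(6,-.8) arc(0:180:.5)--(5,-1) node[below]{$x_{(2)}$};
\fill (5.5,-.3) circle(2pt) node[below]{$\kappa$};
\node at (4,0){$\times$};
\node at (5.5,.3){$\times$};
\end{tikzpicture}
$$
By Lemma \ref{l:univ}(c), $\JJ_{D'}=\sum x_{(1)}\otimes y\kappa x_{(2)}\otimes z$. By \eqref{e:t2},
$$\sum t(x_{(1)})\otimes y\kappa x_{(2)}=(1\otimes y)\,\Delta(t(x)).$$
Applying the right $\Hol$-linear map $t$ to the remaining factors, we get
$$P_{D'}(h_{[1]},h_{[2]},\dots,h_{[n]})=P_D(h_{[1]}+h_{[2]},h_{[2]},\dots,h_{[n]}).$$
The old meridian of $L_1$ encircles both parallel copies. Hence the new meridian values satisfy $\alpha_1=\alpha'_1+\alpha'_2$ and $\alpha_j=\alpha'_j$ for $j\geq2$, and \eqref{e:change} gives $\mean_{\alpha'}(P_{D'})=\mean_\alpha(P_D)$.
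\end{proof}

\appendix
\section{Proof of Proposition \ref{p:R}}\label{a:R}
We work in the superalgebra $\Uh$, and we call the three factors of $\Rc$, in order, $X_1,X_3,X_2$. We use two rules for $\exp_q$. First, if $ba=q\,ab$ and all monomials of degree $\ell$ in $a,b$ vanish, then the $q$-binomial formula gives $\exp_q(a+b)=\exp_q(a)\exp_q(b)$. Second, let $y,z$ be even and $w=[y,z]$. If $wy=q\,yw$ and $y^{\ell-1}w=0$, then $[y^n,z]=(n)_q\,y^{n-1}w$, and so
\begin{equation}\label{e:exp}
[\exp_q(y),z]=\exp_q(y)\,w .
\end{equation}

There is an automorphism $\Omega$ of $\Uh$ given by $h_i\mapsto-h_i$, $e_i\mapsto f_i$ and $f_i\mapsto(-1)^{\deg e_i}e_i$ for $i=1,2$. It satisfies $\Delta\Omega=(\Omega\otimes\Omega)\Delta^{op}$. Since $\Omega(e_3)=-\xi^{-1}f_3$ and $\Omega(f_3)=\xi e_3$, we have $(\Omega\otimes\Omega)\RR=\RR_{21}$. So the third identity of the proposition follows from the second, and the first identity for $f_i$ follows from the one for $e_i$. The first identity for $x\in\Hol$ holds because $\RR$ has total weight zero.

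\subsection{The first identity for $e_i$}
Put $p_i=1\otimes e_i$ and $z_i^\pm=e_i\otimes k_i^{\pm1}$. As $\KK\Delta(e_i)\KK^{-1}=p_i+z_i^+$, we must show that
$$(p_i+z_i^-)\Rc=\Rc(p_i+z_i^+).$$
This equality holds with $X_i$ in place of $\Rc$. For $i=2$ that is the relation for $[e_2,f_2]$, and for $i=1$ it follows from
$c\,[e_1,f_1^n]=(n)_q(f_1^{n-1}k_1-k_1^{-1}f_1^{n-1})$.

Let $w_1=c\,\xi\,e_3\otimes f_2k_1$ and $w_2=c\,e_3\otimes f_1k_2^{-1}$. The defining relations give $[e_1,f_3]=-\xi f_2k_1$ and $[e_2,f_3]=f_1k_2^{-1}$. Together with \eqref{e:rel}, and \eqref{e:exp} for the last entry, we obtain
\begin{align*}
[p_1,X_2]&=[z_1^+,X_3]=0,&[p_1,X_3]&=w_1,&[X_2,z_1^+]&=w_1,\\
[p_2,X_1]&=[z_2^-,X_3]=0,&[p_2,X_3]&=w_2,&[X_1,z_2^-]&=X_1w_2.
\end{align*}
Therefore
\begin{align*}
(p_1+z_1^-)\Rc&=\Rc(p_1+z_1^+)+X_1(w_1X_2-X_3w_1),\\
(p_2+z_2^-)\Rc&=\Rc(p_2+z_2^+)+X_1(w_2-w_2X_3)X_2 .
\end{align*}
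The extra terms vanish because $e_3^2=f_2^2=0$.

\subsection{The second identity}
Let $k_3=k_1k_2$, $c_1=c$ and $c_2=c_3=-c$. Put
$$a_j=c_j\,e_j\otimes1\otimes f_j,\qquad b_j=c_j\,k_j^{-1}\otimes e_j\otimes f_j,\qquad d=-c^2\,e_2k_1^{-1}\otimes e_1\otimes f_3 .$$
Since $(\Delta\otimes\Id)\KK=\KK_{13}\KK_{23}$, we must show that $(\Delta\otimes\Id)\Rc$ equals
\begin{equation}\label{e:goal}
\Rc_{13}\,\KK_{13}\Rc_{23}\KK_{13}^{-1}=\exp_q(a_1)(1+a_3)(1+a_2)\exp_q(b_1)(1+b_3)(1+b_2).
\end{equation}
We have $\Delta(e_3)=e_3\otimes1+k_3^{-1}\otimes e_3+c\,e_2k_1^{-1}\otimes e_1$. Using $b_1a_1=q\,a_1b_1$ and $f_1^\ell=f_3^2=f_2^2=0$, we get
\begin{align*}
(\Delta\otimes\Id)\Rc&=\exp_q(a_1+b_1)(1+a_3+d+b_3)(1+a_2+b_2)\\
&=\exp_q(a_1)\exp_q(b_1)(1+a_3)(1+d)(1+b_3)(1+a_2)(1+b_2).
\end{align*}
By \eqref{e:rel}, $a_3$ commutes with $b_1$, and $b_3$ commutes with $a_2$. Moreover $[b_1,a_2]=-d$, $db_1=q\,b_1d$ and $b_1^{\ell-1}d=da_2=0$. So \eqref{e:exp} gives
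$$\exp_q(b_1)(1+d)(1+a_2)=(1+a_2)\exp_q(b_1),$$
and the product above equals \eqref{e:goal}.\qed

\begin{thebibliography}{99}
\bibitem{CGP} F. Costantino, N. Geer, B. Patureau-Mirand, Some remarks on the unrolled quantum group of $\mathfrak{sl}(2)$, \emph{J. Pure Appl. Algebra} 219 (2015), 3238--3262.
\bibitem{DMW} M. De Renzi, J. Martel, B. Wang, Hennings TQFTs for cobordisms decorated with cohomology classes, arXiv:2402.05103.
\bibitem{Dri} V. G. Drinfeld, On almost cocommutative Hopf algebras, \emph{Leningrad Math. J.} 1 (1990), 321--342.
\bibitem{GHP} N. Geer, N. P. Ha, B. Patureau-Mirand, Modified graded Hennings invariants from unrolled quantum groups and modified integral, arXiv:2006.12050.
\bibitem{GHP2} N. Geer, N. P. Ha, B. Patureau-Mirand, Modified symmetrized integral in $G$-coalgebras, arXiv:2209.04691.
\bibitem{GS} R. Gompf, A. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.
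\bibitem{Ha16} N. P. Ha, Topological invariants from quantum group $\mathcal{U}_\xi\mathfrak{sl}(2|1)$ at roots of unity, arXiv:1607.03728.
\bibitem{Ha} N. P. Ha, A Hennings type invariant of $3$-manifolds from a topological Hopf superalgebra, \emph{Quantum Topol.} 11 (2020), 609--655. We refer to the version arXiv:1806.08277.
\bibitem{Hab} K. Habiro, Bottom tangles and universal invariants, \emph{Algebr. Geom. Topol.} 6 (2006), 1113--1214.
\bibitem{Hen} M. Hennings, Invariants of links and $3$-manifolds obtained from Hopf algebras, \emph{J. London Math. Soc.} 54 (1996), 594--624.
\bibitem{Kas} C. Kassel, \emph{Quantum groups}, Grad. Texts in Math. 155, Springer, 1995.
\bibitem{KR} L. Kauffman, D. Radford, A necessary and sufficient condition for a finite-dimensional Drinfel'd double to be a ribbon Hopf algebra, \emph{J. Algebra} 159 (1993), 98--114.
\bibitem{KT} S. Khoroshkin, V. Tolstoy, Universal $R$-matrix for quantized (super)algebras, \emph{Comm. Math. Phys.} 141 (1991), 599--617.
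\bibitem{Kir} R. Kirby, A calculus for framed links in $S^3$, \emph{Invent. Math.} 45 (1978), 35--56.
\bibitem{LS} R. Larson, M. Sweedler, An associative orthogonal bilinear form for Hopf algebras, \emph{Amer. J. Math.} 91 (1969), 75--94.
\bibitem{Maj} S. Majid, Cross products by braided groups and bosonization, \emph{J. Algebra} 163 (1994), 165--190.
\bibitem{Oht} T. Ohtsuki, \emph{Quantum invariants}, World Scientific, 2002.
\bibitem{Tre} F. Tr\`eves, \emph{Topological vector spaces, distributions and kernels}, Academic Press, 1967.
\bibitem{Vir} A. Virelizier, Hopf group-coalgebras, \emph{J. Pure Appl. Algebra} 171 (2002), 75--122.
\bibitem{Yam} H. Yamane, Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices, \emph{Publ. Res. Inst. Math. Sci.} 30 (1994), 15--87.
\end{thebibliography}

\end{document}
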